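\documentclass{amsart}
\usepackage{amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title{A short proof of Hovey's correspondence for exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
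We give a short proof of the correspondence, due to Hovey and Gillespie, between exact model structures and compatible complete cotorsion pairs. We enlarge the source of a map by a trivial object so that the map becomes an admissible epimorphism, and we call it a weak equivalence when the kernel is trivial. The choice of enlargement does not matter, and the kernels belonging to $f$, $gf$ and $g$ form a short exact sequence. So all three cases of the 2 out of 3 axiom follow at once from the thickness of the class of trivial objects.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Hovey showed in~\cite{hovey} that an abelian model structure amounts to a thick class $\cW$ together with two complete cotorsion pairs $(\cQ,\cR\cap\cW)$ and $(\cQ\cap\cW,\cR)$. Gillespie carried this over to exact categories in Theorem~3.3 and Corollary~3.4 of~\cite{gillespie}. There, every exact model structure yields such classes, and the converse holds when the category is weakly idempotent complete. Our purpose is to give a simpler proof of this theorem, in the same generality.

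The hard part is the 2 out of 3 axiom. Hovey defines a weak equivalence to be a trivial cofibration followed by a trivial fibration. One must then show that these composites are closed under composition, and reach the two cancellation properties through a series of special cases. Gillespie's proof adapts that argument, using the Snake Lemma and kernel-cokernel sequences. The detailed proof of \v{S}\v{t}ov\'{\i}\v{c}ek in Section~6 of~\cite{stovicek}, and the extension to extriangulated categories by Nakaoka and Palu in Section~5 of~\cite{nakaoka-palu}, start from the same definition. There is also a textbook account~\cite{gillespie-book}, which we have not compared with ours.

We start from a different definition. Given $f\colon X\to Y$, choose $u\colon P\to Y$ with $P\in\cW$ so that $(f,u)\colon X\oplus P\to Y$ is an admissible epimorphism, and ask whether its kernel is in $\cW$. The trick from Schanuel's lemma shows that the answer does not depend on $u$. The 2 out of 3 axiom then comes from the single sequence $\ker p\mono\ker qp\epi\ker q$ for a composite of admissible epimorphisms. It needs no case distinctions, no lifting or factorization, and no Snake Lemma. Closure under retracts holds because kernels respect direct sums. The usual description of the weak equivalences is recovered at the end.

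The closest earlier idea is due to Beligiannis and Reiten, in Section~VIII.4 of~\cite{beligiannis-reiten}, and was developed for exact categories by Cui, Lu and Zhang~\cite{cui-lu-zhang}. They build a model structure, generally not exact, from one hereditary cotorsion pair $(\mathcal X,\mathcal Y)$. Their weak equivalences are the maps $f$ for which some $(f,u)\colon X\oplus P\to Y$ with $P\in\mathcal X\cap\mathcal Y$ is an admissible epimorphism with kernel in $\mathcal Y$. Our observation is that if both $P$ and the kernel range over the thick class $\cW$, then this device proves Hovey's correspondence, with no hereditary hypothesis. That a thick class with enough objects gives rise to a class of maps satisfying 2 out of 3 is also known from the theory of biresolving subcategories; see Section~4 of Nakaoka, Ogawa and Sakai~\cite{nos}. We use none of these results.

Section~\ref{sec-exact} states the elementary facts on exact categories that we quote, and proves the lifting, factorization and retract properties. The arguments there are standard, and are included to make the proof complete. Section~\ref{sec-model} contains the new treatment of weak equivalences, followed by the correspondence itself.

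\section{Exact categories}\label{sec-exact}

Throughout, $\cA$ is an exact category in the sense of Quillen, and our reference is B\"uhler~\cite{buhler}. We write $\mono$ for admissible monomorphisms and $\epi$ for admissible epimorphisms. Maps $p\colon X\to Y$ and $v\colon V\to Y$ induce a map $(p,v)\colon X\oplus V\to Y$, and we reorder summands without comment. We use the following facts and their duals.

\begin{fact}\label{fact-exact}
The following are Proposition~2.9 and the dual of Proposition~2.12 of~\cite{buhler}.
\begin{enumerate}
\item A direct sum of two short exact sequences is short exact.
\item Let $E$ be the pullback of $p\colon X\epi Y$ and any map $v\colon V\to Y$. Then $E\to V$ is an admissible epimorphism, and $E\to X$ identifies its kernel with $\ker p$. Also, $(p,v)$ is an admissible epimorphism with kernel isomorphic to $E$.
\end{enumerate}
\end{fact}

The next lemma contains all of the diagram chasing that we need.

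\begin{lemma}\label{lemma-sequences}
Let $p\colon X\epi Y$ be an admissible epimorphism.
\begin{enumerate}
\item For any $v\colon V\to Y$ there is a short exact sequence $\ker p\mono\ker(p,v)\epi V$.
\item For any $q\colon Y\epi Z$ there is a short exact sequence $\ker p\mono\ker qp\epi\ker q$.
\item For any $i\colon V\mono Y$ there is a short exact sequence $\ker(p,i)\mono X\epi\cok i$.
\item For any short exact sequence $\ker p\mono C\epi F$, there is a factorization $p=p'j$ where $j$ is an admissible monomorphism with cokernel $F$ and $p'$ is an admissible epimorphism with kernel $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is Fact~\ref{fact-exact}(2). For (2) and (3), let $V\xrightarrow{i}Y\xrightarrow{q}Z$ be short exact. A map $t\colon T\to X$ factors through the pullback of $p$ and $i$, necessarily uniquely, exactly when $qpt=0$. Hence $\ker(p,i)\cong\ker qp$. Now (2) is (1) with $v=i$, and (3) is the short exact sequence of the admissible epimorphism $qp$.

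For (4), let $M$ be the pushout of $\ker p\mono X$ and $\ker p\mono C$. The dual of Fact~\ref{fact-exact}(2), applied to each of these maps, gives short exact sequences $X\mono M\epi F$ and $C\mono M\epi Y$ for which the composite $X\to M\to Y$ is $p$.
\end{proof}

\subsection{Cotorsion pairs in exact categories}

We write $\Ext^1$ for the Yoneda Ext of $\cA$, which is additive in each variable. A short exact sequence $A\mono B\epi C$ with class $\delta$ gives, for each object $T$, the usual exact sequences
\begin{gather*}
\Hom(T,B)\to\Hom(T,C)\to\Ext^1(T,A)\to\Ext^1(T,B)\to\Ext^1(T,C),\\
\Hom(B,T)\to\Hom(A,T)\to\Ext^1(C,T)\to\Ext^1(B,T)\to\Ext^1(A,T).
\end{gather*}
The connecting map in the first sends $b$ to $b^*\delta$. See, for example, Example~2.13 and Corollary~3.12 of~\cite{nakaoka-palu}.

\begin{definition}
Two classes of objects form a \emph{cotorsion pair} $(\cF,\cC)$ if
\[
\cF=\{X\mid\Ext^1(X,\cC)=0\}\quad\text{and}\quad\cC=\{X\mid\Ext^1(\cF,X)=0\}.
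\]
The pair is \emph{complete} if each object $X$ lies in short exact sequences $C\mono F\epi X$ and $X\mono C'\epi F'$ with $F,F'\in\cF$ and $C,C'\in\cC$. It is \emph{functorially complete} if both sequences can be chosen functorially in $X$.
\end{definition}

Both classes of a cotorsion pair contain $0$ and are closed under direct summands and, by the sequences above, under extensions. For any classes $\cF$ and $\cC$, an \emph{$\cF$-mono} will mean an admissible monomorphism with cokernel in $\cF$, and a \emph{$\cC$-epi} will mean an admissible epimorphism with kernel in $\cC$.

The following proposition goes back to Hovey~\cite{hovey}; see also Section~5 of~\cite{stovicek}. The pushout used in its last part is Salce's trick~\cite{salce}.

\begin{proposition}\label{prop-cotorsion}
Let $(\cF,\cC)$ be a complete cotorsion pair.
\begin{enumerate}
\item The $\cF$-monos and the $\cC$-epis each contain the identities and are closed under composition.
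\item Every $\cF$-mono has the left lifting property with respect to every $\cC$-epi.
\item Every map factors as an $\cF$-mono followed by a $\cC$-epi. The factorization is functorial if the pair is functorially complete.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) follows from Lemma~\ref{lemma-sequences}(2) and its dual, since $\cF$ and $\cC$ contain $0$ and are closed under extensions.

For (2), consider a commutative square
$$\begin{CD}
A @>a>> X\\
@ViVV @VVpV\\
B @>b>> Y
\end{CD}$$
where $i$ is an $\cF$-mono and $p$ is a $\cC$-epi with kernel $k\colon C\mono X$. Since $\Ext^1(\cok i,C)=0$, the map $i^*$ is injective on $\Ext^1(B,C)$ and maps $\Hom(B,C)$ onto $\Hom(A,C)$. Let $\delta\in\Ext^1(Y,C)$ be the class of $C\mono X\epi Y$. We have $i^*b^*\delta=a^*p^*\delta=0$. So $b^*\delta=0$, which means that $b=ph$ for some $h\colon B\to X$. Now $p(a-hi)=0$, so $a-hi$ factors through $k$, and by the surjectivity we may write $a-hi=kti$ with $t\colon B\to C$. Then $h+kt$ is a lift.

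For (3), let $f\colon X\to Y$ and choose $u\colon F\epi Y$ with $F\in\cF$. Then $(f,u)$ is an admissible epimorphism. Choose $\ker(f,u)\mono C\epi F'$ with $C\in\cC$ and $F'\in\cF$. Lemma~\ref{lemma-sequences}(4) writes $(f,u)=pj$, where $j$ is an $\cF$-mono and $p$ is a $\cC$-epi. The inclusion $\iota\colon X\to X\oplus F$ is also an $\cF$-mono, so $f=p(j\iota)$ is the required factorization. Apart from the two choices, we formed only a direct sum, a kernel and a pushout. So the construction is functorial when the choices are.
\end{proof}

\subsection{Weakly idempotent complete exact categories}

We say $\cA$ is \emph{weakly idempotent complete} if split epimorphisms have kernels, or equivalently, if split monomorphisms have cokernels. In this case $f$ is an admissible monomorphism whenever some composite $gf$ is, and dually. See Lemma~7.1 and Proposition~7.6 of~\cite{buhler}.

\begin{lemma}\label{lemma-retracts}
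Suppose $\cA$ is weakly idempotent complete, and let the map $f$ be a retract of the map $g$.
\begin{enumerate}
\item There is a map $f'$ with $g\cong f\oplus f'$.
\item Let $(\cF,\cC)$ be a cotorsion pair. If $g$ is an $\cF$-mono or a $\cC$-epi, then so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two retractions have kernels. Together with the sections, these decompose the source and the target of $g$ as direct sums. Since $g$ commutes with the sections and with the retractions, it is diagonal for these decompositions. This proves (1).

For (2), suppose $f\oplus f'$ is an $\cF$-mono. With $\iota$ denoting the inclusions of the first summands, $\iota f=(f\oplus f')\iota$ is an admissible monomorphism. Hence so is $f$, and likewise $f'$. Then $\cok f\oplus\cok f'\in\cF$, so $\cok f\in\cF$. The case of a $\cC$-epi is dual.
\end{proof}

\section{Exact model structures}\label{sec-model}

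A \emph{model structure} on $\cA$ consists of three classes of maps, each containing the identities and closed under composition, which satisfy the 2 out of 3, retract, lifting and factorization axioms of Definition~1.1.3 of~\cite{hovey-book}. No limits or colimits are assumed. As in the remark following Corollary~3.4 of~\cite{gillespie}, we treat functoriality of the factorizations as an extra property. It is dealt with in Corollary~\ref{cor-main}.

Given a model structure, we let $\cQ$, $\cR$ and $\cW$ be the classes of \emph{cofibrant}, \emph{fibrant} and \emph{trivial} objects. These are the objects $X$ for which, respectively, $0\to X$ is a cofibration, $X\to0$ is a fibration, and $0\to X$ (equivalently $X\to 0$) is a weak equivalence.

\begin{definition}[\cite{gillespie}]\label{def-exact}
A model structure on $\cA$ is \emph{exact} if
\begin{enumerate}
\item the cofibrations are the $\cQ$-monos and the trivial cofibrations are the $(\cQ\cap\cW)$-monos, and
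\item the fibrations are the $\cR$-epis and the trivial fibrations are the $(\cR\cap\cW)$-epis.
\end{enumerate}
\end{definition}

A class of objects is \emph{thick} if it is closed under direct summands and contains all three terms of a short exact sequence as soon as it contains two of them.

\subsection{Weak equivalences from a thick class}\label{subsec-weq}

In this subsection $\cW$ is any thick class such that every object $Y$ admits an admissible epimorphism $P\epi Y$ with $P\in\cW$. Note that $\cW$ contains $0$ and is closed under finite direct sums.

\begin{definition}
A \emph{padding} of $f\colon X\to Y$ is a map $u\colon P\to Y$, with $P\in\cW$, such that $(f,u)\colon X\oplus P\to Y$ is an admissible epimorphism. We call $f$ a \emph{$\cW$-equivalence} if $\ker(f,u)\in\cW$ for some padding $u$.
\end{definition}

Every map has a padding, since by Fact~\ref{fact-exact}(2) any $P\epi Y$ with $P\in\cW$ will do.

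\begin{lemma}\label{lemma-independence}
Let $u\colon P\to Y$ and $u'\colon P'\to Y$ be paddings of $f$. Then $\ker(f,u)\in\cW$ if and only if $\ker(f,u')\in\cW$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma-sequences}(1) gives short exact sequences
\[
\ker(f,u)\mono\ker(f,u,u')\epi P'\quad\text{and}\quad\ker(f,u')\mono\ker(f,u,u')\epi P.
\]
Since $P,P'\in\cW$, each of the two conditions is equivalent to $\ker(f,u,u')\in\cW$.
\end{proof}

So we may test a map with whichever padding is convenient.

\begin{proposition}\label{prop-weq}
The $\cW$-equivalences have the following properties.
\begin{enumerate}
\item If two of $f$, $g$ and $gf$ are $\cW$-equivalences, then so is the third.
\item An admissible epimorphism is a $\cW$-equivalence if and only if its kernel is in $\cW$. An admissible monomorphism is a $\cW$-equivalence if and only if its cokernel is in $\cW$.
\item If $f\oplus f'$ is a $\cW$-equivalence, then so is $f$.
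\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $u\colon P\to Y$ be a padding of $f\colon X\to Y$, and let $v\colon P'\to Z$ be a padding of $g\colon Y\to Z$. The admissible epimorphisms
\[
X\oplus P\oplus P'\xrightarrow{\ (f,u)\oplus1\ }Y\oplus P'\xrightarrow{\ (g,v)\ }Z
\]
have composite $(gf,gu,v)$. So $(gu,v)$ is a padding of $gf$, and Lemma~\ref{lemma-sequences}(2) gives a short exact sequence
\[
\ker(f,u)\mono\ker(gf,gu,v)\epi\ker(g,v).
\]
Its three terms test $f$, $gf$ and $g$, and $\cW$ is thick.

(2) For an admissible epimorphism, use the padding $0\to Y$. For $i\colon X\mono Y$, use a padding $u\colon P\epi Y$. Lemma~\ref{lemma-sequences}(3) gives $\ker(i,u)\mono P\epi\cok i$. Since $P\in\cW$, one end of this sequence is in $\cW$ exactly when the other is.

(3) If $u$ and $u'$ are paddings of $f$ and $f'$, then $u\oplus u'$ is a padding of $f\oplus f'$, with kernel $\ker(f,u)\oplus\ker(f',u')$. Now use that $\cW$ is closed under direct summands.
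\end{proof}

\begin{example}
Let $\cW$ be the class of exact complexes in the abelian category of chain complexes over a ring. The homology sequence of $\ker(f,u)\mono X\oplus P\epi Y$ shows that the $\cW$-equivalences are the quasi-isomorphisms. In general, $\ker(f,u)$ plays the part of a shifted mapping cone of $f$.
\end{example}

\subsection{Hovey's correspondence}

We can now prove Theorem~3.3 and Corollary~3.4 of~\cite{gillespie}.

\begin{theorem}\label{theorem-main}
Let $\cA$ be an exact category.
\begin{enumerate}
\item For any exact model structure on $\cA$, the class $\cW$ is thick, and $(\cQ,\cR\cap\cW)$ and $(\cQ\cap\cW,\cR)$ are complete cotorsion pairs.
\item Suppose $\cA$ is weakly idempotent complete. Let $\cQ$, $\cW$ and $\cR$ be classes such that $\cW$ is thick and $(\cQ,\cR\cap\cW)$ and $(\cQ\cap\cW,\cR)$ are complete cotorsion pairs. Then they are the cofibrant, trivial and fibrant objects of an exact model structure on $\cA$, whose weak equivalences are the $\cW$-equivalences.
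\end{enumerate}
\end{theorem}

\begin{proof}
(1) By the retract axiom, $\cQ$, $\cR$ and $\cW$ are closed under retracts, and in particular under direct summands. Let $(\cF,\cC)$ be either of the two pairs. By Definition~\ref{def-exact}, the lifting and factorization axioms apply to $\cF$-monos and $\cC$-epis. If $C\mono E\epi F$ has $C\in\cC$ and $F\in\cF$, then lifting $0\to F$ against $E\epi F$ splits it. So $\Ext^1(\cF,\cC)=0$. Factoring $0\to X$ and $X\to0$ gives short exact sequences
\[
C\mono F\epi X\quad\text{and}\quad X\mono C'\epi F'
\]
with $F,F'\in\cF$ and $C,C'\in\cC$. If $\Ext^1(X,\cC)=0$, then the first one splits, and so $X\in\cF$. If $\Ext^1(\cF,X)=0$, then the second one splits, and so $X\in\cC$. Thus $(\cF,\cC)$ is a complete cotorsion pair.

Now let $A\mono B\xrightarrow{g}C$ be any short exact sequence. Choose a trivial cofibration $A\mono R$ with $R$ fibrant. By Lemma~\ref{lemma-sequences}(4) we have $g=pj$, where $j$ is a trivial cofibration and $p$ is a fibration with kernel $R$. Therefore
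\[
g\text{ is a weak equivalence}\iff p\text{ is a trivial fibration}\iff R\in\cW\iff A\in\cW.
\]
So $A$, $B$ and $C$ are trivial exactly when, respectively, $g$, $B\to0$ and $C\to0$ are weak equivalences. The 2 out of 3 axiom for $B\to C\to0$ shows that $\cW$ is thick.

(2) Since $(\cQ\cap\cW,\cR)$ is complete, every object receives an admissible epimorphism from an object of $\cW$. So Section~\ref{subsec-weq} applies. Take the $\cQ$-monos as cofibrations, the $\cR$-epis as fibrations, and the $\cW$-equivalences as weak equivalences. By Proposition~\ref{prop-weq}(2), the identities are weak equivalences, the trivial cofibrations are the $(\cQ\cap\cW)$-monos, and the trivial fibrations are the $(\cR\cap\cW)$-epis.

Proposition~\ref{prop-cotorsion}, applied to the two cotorsion pairs, now gives the lifting and factorization axioms. It also shows that the cofibrations and the fibrations contain the identities and are closed under composition. The 2 out of 3 axiom is Proposition~\ref{prop-weq}(1). The retract axiom is Lemma~\ref{lemma-retracts} together with Proposition~\ref{prop-weq}(3).

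Finally, $0\mono X$ has cokernel $X$ and $X\epi0$ has kernel $X$. So the cofibrant, trivial and fibrant objects are $\cQ$, $\cW$ and $\cR$, and the model structure is exact.
\end{proof}

\begin{corollary}\label{cor-main}
Let $\cA$ be a weakly idempotent complete exact category. Taking cofibrant, trivial and fibrant objects is a bijection from the exact model structures on $\cA$ to the triples $(\cQ,\cW,\cR)$ of Theorem~\ref{theorem-main}(2). A map is a weak equivalence if and only if it is a $(\cQ\cap\cW)$-mono followed by an $(\cR\cap\cW)$-epi. The factorizations can be chosen functorially if and only if both cotorsion pairs are functorially complete.
\end{corollary}

\begin{proof}
In any model structure, the factorization and 2 out of 3 axioms show that the weak equivalences are the trivial cofibrations followed by trivial fibrations. With Definition~\ref{def-exact}, this gives the stated description and shows that an exact model structure is determined by its triple. The bijection then follows from Theorem~\ref{theorem-main}. Functorially complete pairs give functorial factorizations by Proposition~\ref{prop-cotorsion}(3). For the converse, apply the functorial factorizations to $0\to X$ and $X\to0$.
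\end{proof}

\begin{remark}
Weak idempotent completeness entered only through Lemma~\ref{lemma-retracts}. So in an arbitrary exact category, a triple as in Theorem~\ref{theorem-main}(2) gives three classes of maps satisfying all of the axioms except possibly the retract axiom.
\end{remark}

\begin{thebibliography}{99}

\bibitem{beligiannis-reiten}
A.~Beligiannis and I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem{buhler}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem{cui-lu-zhang}
J.~Cui, X.-S.~Lu and P.~Zhang, \emph{Model structure from one hereditary complete cotorsion pair}, arXiv:2401.08078.

\bibitem{gillespie}
J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902; arXiv:1009.3574.

\bibitem{gillespie-book}
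J.~Gillespie, \emph{Abelian Model Category Theory}, Cambridge University Press, 2025.

\bibitem{hovey-book}
M.~Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{hovey}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{nos}
H.~Nakaoka, Y.~Ogawa and A.~Sakai, \emph{Localization of extriangulated categories}, J. Algebra \textbf{611} (2022), 341--398; arXiv:2103.16907.

\bibitem{nakaoka-palu}
H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193; arXiv:1605.05607.

\bibitem{salce}
L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Mathematica XXIII, Academic Press, 1979, 11--32.

\bibitem{stovicek}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, Advances in Representation Theory of Algebras, Eur. Math. Soc., 2013, 297--367; arXiv:1301.5206.

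\end{thebibliography}

\end{document}
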